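\documentclass[12pt]{article}
\usepackage{amsmath,amsthm}
\usepackage{amssymb,latexsym}

\title{Extension of valuations from convex sets to convex functions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\ck{{\cal K}}
\def\qed{ Q.E.D. }

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
Restriction to supporting functionals turns a continuous valuation on convex functions,
invariant under adding linear functionals, into a continuous translation invariant valuation on convex sets.
Using his irreducibility theorem and the real Monge-Amp\`ere operator, S. Alesker proved that this map has
dense image and infinite dimensional kernel. We give a short elementary proof, which shows that the map is in fact onto:
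a right inverse is given by a single integral over an interval.
We also show that the map remains onto if invariance under adding all affine functions is required.
\end{abstract}

\section{Introduction.}\label{S:introduction}
The purpose of this note is to give an elementary proof of Theorem \ref{T:main} below, which contains the main theorem of
Alesker's paper \cite{alesker-conv}. Throughout, $V$ is a real vector space of finite dimension $n$, and $\ck(V)$ is the set of its
non-empty compact convex subsets, with the Hausdorff metric. Convex functions are defined on the whole dual space $V^*$ and take
finite values. Convergence of such functions means uniform convergence on compact sets; this topology is metrizable.

\begin{definition}\label{D:sets}
$Val(V)$ is the space of continuous translation invariant maps $\phi\colon\ck(V)\to\RR$ which are valuations, that is,
\begin{equation}\label{E:val-sets}
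\phi(K\cup L)+\phi(K\cap L)=\phi(K)+\phi(L)\quad\mbox{ if } K,L,K\cup L\in\ck(V).
\end{equation}
It carries the topology of uniform convergence on compact subsets of $\ck(V)$.
\end{definition}

For the classical theory of these valuations see Chapter 6 of \cite{schneider-book}. Their counterparts on convex functions
have been studied by Colesanti, Ludwig, Mussnig, Knoerr and others, see e.g. \cite{clm-convex}, \cite{clm-hessian}, \cite{knoerr-support}.

\begin{definition}\label{D:functions}
$VConv(V^*)$ is the space of continuous real valued functionals $\Phi$ on convex functions such that $\Phi(f+l)=\Phi(f)$ for every
linear functional $l$ on $V^*$, and which are valuations, that is,
$$\Phi(\max\{f,g\})+\Phi(\min\{f,g\})=\Phi(f)+\Phi(g)\quad\mbox{ if } f,g,\min\{f,g\}\mbox{ are convex}.$$
\end{definition}

Write $h_K(\xi)=\max_{x\in K}\xi(x)$ for the supporting functional of $K\in\ck(V)$. The map $K\mapsto h_K$ is continuous. It takes
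translations to additions of linear functionals and, when $K\cup L$ is convex, it takes $K\cup L$ and $K\cap L$ to
$\max\{h_K,h_L\}$ and $\min\{h_K,h_L\}$. So there is a linear map
$$T\colon VConv(V^*)\to Val(V),\qquad (T\Phi)(K)=\Phi(h_K).$$

\begin{theorem}\label{T:main}
The map $T$ is onto; in particular its image is dense. The kernel of $T$ has infinite dimension.
\end{theorem}

The density of the image and the statement on the kernel are due to Alesker \cite{alesker-conv}. He builds valuations of each degree and
parity from the real Monge-Amp\`ere operator, using theorems of Alexandrov and Blocki, and then applies his irreducibility theorem
\cite{alesker-irr}. The latter is the deep part of the argument. Its original proof uses $\mathcal D$-modules. The recent proof by
Hofst\"atter and Knoerr \cite{hofstaetter-knoerr} avoids them, but needs a Paley-Wiener-Schwartz theorem for valuations and
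computations with highest weight vectors. We are not aware of an earlier proof of the density which avoids irreducibility,
nor of an earlier statement of the surjectivity.

Our proof consists in writing down a preimage. For a convex function $f$ let
\begin{equation}\label{E:W}
W(f):=\{x\in V|\ \xi(x)\leq f(\xi)\mbox{ for all }\xi\in V^*\}
\end{equation}
be the set of linear functionals lying below $f$. Given $\phi\in Val(V)$, put $\phi(\emptyset):=0$ and
\begin{equation}\label{E:extension}
\Phi(f):=\int_0^1\phi(W(f+t))\,dt.
\end{equation}
Since $W(h_K+t)=K$ for all $t\geq0$, we have $\Phi(h_K)=\phi(K)$. What has to be checked is that $\Phi\in VConv(V^*)$.
This takes three short lemmas on the sets $W(f)$ and uses no theorem about valuations.

The ingredients of (\ref{E:extension}) are known. The set $W(f+t)$ is the sublevel set $\{f^*\leq t\}$ of the Legendre transform of $f$.
Integrals of intrinsic volumes over level sets were considered by Bobkov, Colesanti and Fragal\`a \cite{bcf} and by Milman and Rotem
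\cite{milman-rotem}. They were studied as valuations by Cavallina and Colesanti \cite{cavallina-colesanti} and by Colesanti and Lombardi
\cite{colesanti-lombardi}. Closest to (\ref{E:extension}) are the level-set based valuations of Colesanti, Ludwig and Mussnig
(\cite{clm-hessian}, Section 11). Lemma \ref{L:support} below is classical (cf. \cite{rockafellar}, Theorem 13.5).
Lemmas \ref{L:lattice} and \ref{L:limit} are dual forms of facts found in \cite{clm-hessian} and in \cite{clm-convex}, Lemma 5.
We prove all three directly. Our observation is that the level set construction, applied to an arbitrary $\phi\in Val(V)$, inverts $T$.

Theorem \ref{T:main} is proved in Section \ref{S:proof}. As Knoerr \cite{knoerr-support} pointed out, Alesker's examples are also invariant
under adding constants, so that his theorem holds for this smaller class of valuations as well. In Section \ref{S:affine} we modify
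(\ref{E:extension}) to cover that class, again with surjectivity in place of density.

\section{Proof of the main theorem.}\label{S:proof}
Fix a Euclidean norm on $V$ and the dual norm on $V^*$. We use three textbook facts (\cite{schneider-book}, Sections 1.7 and 1.8).

(a) A finite sublinear function $p$ on $V^*$ is the supporting functional of the set $W(p)$, and $W(p)\in\ck(V)$.

(b) If $h_{K_j}\to h_K$ pointwise then $K_j\to K$ in $\ck(V)$.

(c) The members of $\ck(V)$ contained in a given closed ball form a compact set.

\hfill

\underline{Step 1.} We begin by describing $W(f)$. By (\ref{E:W}), it is empty if $f(0)<0$, and
\begin{equation}\label{E:bound}
|x|\leq\max_{|\xi|\leq1}f(\xi)\quad\mbox{ for all }x\in W(f).
\end{equation}

\begin{lemma}\label{L:support}
If $f$ is convex and $f(0)\geq0$, then $W(f)\in\ck(V)$ and
$$h_{W(f)}(\xi)=\inf_{r>0}\,r f(\xi/r).$$
\end{lemma}
{\bf Proof.} Call the right hand side $p(\xi)$. By convexity, for $r,s>0$,
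\begin{equation}\label{E:perspective}
(r+s)f\Big(\frac{\xi+\eta}{r+s}\Big)\leq rf(\xi/r)+sf(\eta/s).
\end{equation}
Taking $\eta=-\xi$ and $s=1$ gives $p(\xi)\geq-f(-\xi)$, so $p$ is finite. It is positively homogeneous by its definition and
subadditive by (\ref{E:perspective}). A linear functional lies below $f$ if and only if it lies below $p$. Thus $W(f)=W(p)$, and (a) applies. \qed

\hfill

Adding $h_K$ to $f$ adds $h_K(\xi)$ to $rf(\xi/r)$ for every $r$, and does not change $f(0)$. Hence
\begin{equation}\label{E:sum}
W(f+h_K)=W(f)+K\quad\mbox{ for all }K\in\ck(V),
\end{equation}
both sides being empty if $f(0)<0$.

\hfill

\underline{Step 2.} The next lemma will give the valuation property.
\begin{lemma}\label{L:lattice}
If $f$, $g$ and $\min\{f,g\}$ are convex, then
$$W(\min\{f,g\})=W(f)\cap W(g),\qquad W(\max\{f,g\})=W(f)\cup W(g).$$
\end{lemma}
{\bf Proof.} The first equality, and the inclusion $\supset$ in the second, are immediate from (\ref{E:W}).
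Let $x\in W(\max\{f,g\})$. Then the open sets
$$\{\xi|\ f(\xi)<\xi(x)\}\quad\mbox{ and }\quad\{\xi|\ g(\xi)<\xi(x)\}$$
are disjoint. Their union $\{\xi|\ \min\{f,g\}(\xi)<\xi(x)\}$ is convex, hence connected. So one of the two sets is empty,
which means that $x\in W(f)$ or $x\in W(g)$. \qed

\hfill

\underline{Step 3.} The last lemma will give continuity.
\begin{lemma}\label{L:limit}
If convex functions $f_j$ converge to $f$ and $f(0)>0$, then $W(f_j)\to W(f)$ in $\ck(V)$.
\end{lemma}
{\bf Proof.} We may assume that all $f_j(0)>0$. Fix $\xi$ and put $p_j=h_{W(f_j)}(\xi)$, $p=h_{W(f)}(\xi)$.
By (b) it is enough to show that $p_j\to p$. Lemma \ref{L:support} gives $\limsup p_j\leq rf(\xi/r)$ for each $r>0$, so $\limsup p_j\leq p$.

Now let $a<p$, and consider the convex functions
$$g(s)=f(s\xi)-as,\qquad g_j(s)=f_j(s\xi)-as,\qquad s\geq0.$$
We have $g(0)>0$ and $g(s)\geq(p-a)s$. Thus $g$ is positive, and $g(R)>g(0)$ for some $R>0$. For large $j$, uniform convergence gives
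$g_j>0$ on $[0,R]$ and $g_j(R)>g_j(0)$. By convexity $g_j$ then increases on $[R,\infty)$, so it is positive on all of $[0,\infty)$.
By Lemma \ref{L:support}, with $r=1/s$, this implies $p_j\geq a$. \qed

\hfill

\underline{Step 4.} Let $\phi\in Val(V)$. With the convention $\phi(\emptyset)=0$, the identity (\ref{E:val-sets}) remains true when
$K$ or $L$ is empty.
\begin{claim}\label{Cl:main}
For every bounded interval $I\subset\RR$, the functional
$$\Phi_I(f):=\int_I\phi(W(f+t))\,dt$$
belongs to $VConv(V^*)$.
\end{claim}
{\bf Proof.} The integrand is zero for $t<-f(0)$, continuous for $t>-f(0)$ by Lemma \ref{L:limit}, and bounded on $I$ by (\ref{E:bound}) and (c).
So the integral exists.

For each $t$ the map $f\mapsto\phi(W(f+t))$ is a valuation, by Lemma \ref{L:lattice} applied to $f+t$ and $g+t$.
It is invariant under adding linear functionals, by (\ref{E:sum}) with $K$ a point and the translation invariance of $\phi$.
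Both properties pass to the integral.

Finally, let $f_j\to f$. Then $\phi(W(f_j+t))\to\phi(W(f+t))$ for every $t\neq-f(0)$. For $t>-f(0)$ this follows from Lemma \ref{L:limit},
and for $t<-f(0)$ the sets are empty for large $j$. By (\ref{E:bound}) all the sets $W(f_j+t)$, $t\in I$, lie in one ball, so by (c)
the integrands are uniformly bounded. Dominated convergence gives $\Phi_I(f_j)\to\Phi_I(f)$. \qed

\hfill

\underline{Step 5.} For a constant function $t\geq0$ we have $W(t)=\{0\}$, so $W(h_K+t)=K$ by (\ref{E:sum}).
Therefore $T\Phi_{[0,1]}=\phi$, and $T$ is onto.

\hfill

\underline{Step 6.} Consider the functionals $f\mapsto f(0)^k$, $k=1,2,\dots$. They are continuous and invariant under adding linear functionals.
They are valuations because the values of $\max\{f,g\}$ and $\min\{f,g\}$ at $0$ are $f(0)$ and $g(0)$ in some order.
They lie in $Ker(T)$ because $h_K(0)=0$, and they are linearly independent already on constant functions.
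This completes the proof of Theorem \ref{T:main}. \qed

\begin{remark}
Alesker's argument also shows that his particular Monge-Amp\`ere valuations, together with the Euler characteristic, span a dense subspace
of $Val(V)$. This is not part of the theorem, and we do not recover it.
\end{remark}

\section{A related construction for valuations invariant under adding affine functions.}\label{S:affine}
In this section $n\geq1$. Let $VConv^{a}(V^*)\subset VConv(V^*)$ consist of those $\Phi$ with $\Phi(f+c)=\Phi(f)$ for all constants $c$.
These are the dually epi-translation invariant valuations of \cite{clm-homogeneous} and \cite{knoerr-support}.

\begin{theorem}\label{T:affine}
The restriction of $T$ to $VConv^a(V^*)$ is still onto $Val(V)$, and its kernel still has infinite dimension.
\end{theorem}

To make (\ref{E:extension}) invariant under adding constants one would like to integrate over all $t\in\RR$, but that integral diverges
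in general. We take instead the difference of two such integrands, chosen to agree for large $t$.

\subsection{The construction.}
Fix $\phi\in Val(V)$ and $\rho>0$. Put $u(\xi)=\rho|\xi|$, $v(\xi)=\rho\max\{|\xi|,1\}$, and
\begin{equation}\label{E:Psi}
\Psi_\rho(f):=\int_\RR\big[\phi(W(f+v+t))-\phi(W(f+u+t))\big]\,dt.
\end{equation}

\begin{lemma}\label{L:cancel}
Let $f$ be convex, with $|f(\xi)|\leq M$ for $|\xi|\leq2$. Then $W(f+v+t)=W(f+u+t)$ for all $t$ outside $[-M-\rho,3M]$.
\end{lemma}
{\bf Proof.} For $t<-M-\rho$ both sets are empty. Let $t>3M$, so that Lemma \ref{L:support} applies to both.
Fix a unit vector $\xi$ and put $q(r)=r(f(\xi/r)+t)$ for $r>0$. By (\ref{E:perspective}) the function $(\xi,r)\mapsto rf(\xi/r)$ is sublinear,
so $q$ is convex. Moreover
$$q(1/2)\leq(t+M)/2\leq t-M\leq q(1).$$
Hence $q$ is non-decreasing on $[1,\infty)$. The supporting functionals of the two sets at $\xi$ are the infima over $r>0$ of
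$$q(r)+\rho\max\{1,r\}\quad\mbox{ and }\quad q(r)+\rho.$$
These two functions agree on $(0,1]$ and are non-decreasing on $[1,\infty)$, so their infima are equal. \qed

\hfill

One bound $M$ serves for any finite set of convex functions, and for any convergent sequence together with its limit. On such a family,
$$\Psi_\rho(f)=\Phi_I(f+v)-\Phi_I(f+u),\qquad I=[-M-\rho,3M].$$
Adding $u$ or $v$ commutes with maxima, minima and limits. So Claim \ref{Cl:main} gives $\Psi_\rho\in VConv(V^*)$.
Adding a constant to $f$ only shifts the variable $t$ in (\ref{E:Psi}). Thus $\Psi_\rho\in VConv^a(V^*)$.

\subsection{The image.}
Let $B\subset V$ be the unit ball. For $t\geq0$, Lemma \ref{L:support} gives $W(v+t)=W(u+t)=\rho B$.
For $t<0$ the set $W(u+t)$ is empty, while $W(v+t)$ equals $(\rho+t)B$ if $t\geq-\rho$ and is empty otherwise. By (\ref{E:sum}),
\begin{equation}\label{E:average}
\frac1\rho\,\Psi_\rho(h_K)=\frac1\rho\int_0^\rho\phi(K+sB)\,ds.
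\end{equation}
As $\rho\to0$, this tends to $\phi(K)$ uniformly on compact subsets of $\ck(V)$, since $\phi$ is uniformly continuous on such sets.
This already proves that $T(VConv^a(V^*))$ is dense.

To pass from density to surjectivity, and only for this, we use McMullen's theorem \cite{mcmullen}:
{\it for $\phi\in Val(V)$ and $K,L\in\ck(V)$, the function $s\mapsto\phi(K+sL)$, $s\geq0$, is a polynomial of degree at most $n$.}
It shows that (\ref{E:average}) is a polynomial in $\rho$ of degree at most $n$, with constant term $\phi(K)$.
The $(n+1)$-st finite difference of this polynomial vanishes, and therefore
$$\phi=T\left(\sum_{k=1}^{n+1}\frac{(-1)^{k-1}}{k}\binom{n+1}{k}\Psi_k\right).$$

\subsection{The kernel.}
We use second differences, which are among the examples listed in \cite{knoerr-support}. Choose $\xi\in V^*$ and $x\in V$ with $\xi(x)=1$, and put
$$\Delta_k(f)=f((k-1)\xi)-2f(k\xi)+f((k+1)\xi),\qquad k=1,2,\dots.$$
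Each $\Delta_k$ is continuous and linear in $f$, hence a valuation. It vanishes on all functions which are affine along the ray $\RR_{\geq0}\,\xi$,
in particular on affine functions and on supporting functionals. So $\Delta_k\in VConv^a(V^*)\cap Ker(T)$.
For the convex functions $f_m(\eta)=\max\{\eta(x)-m,0\}$, $m=1,2,\dots$, we have $\Delta_k(f_m)=\delta_{km}$.
Thus the $\Delta_k$ are linearly independent, and Theorem \ref{T:affine} is proved. \qed

\end{document}
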